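\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dg}{^\circ}

\title{The Euclidean Bottleneck Degree-3 Spanning Tree Ratio\\ Exceeds $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta_3$ be the smallest constant such that every finite point set in the plane has a spanning tree of maximum degree at most $3$ whose edges are at most $\beta_3$ times as long as the longest edge of a minimum spanning tree. The known bounds are $\sqrt2\leqslant\beta_3\leqslant\sqrt3$. The first comes from a square with its center, and the second is due to Biniaz (SODA 2020). We show that the square is not the worst case: a set of eleven points gives $\beta_3>1.4832$.

We also lower the upper bound from $\sqrt3$ to $1.68$ for a class of point sets that contains both examples. These are the sets with a minimum spanning tree of maximum degree at most $4$ in which any two vertices of degree $4$ are separated by at least two vertices of degree $2$. For general point sets the upper bound remains $\sqrt3$.
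\end{abstract}

\section{Introduction}

A bottleneck spanning tree (BST) of a point set minimizes the length of the longest edge, and we call this length the \emph{bottleneck} of the set. Every minimum spanning tree (MST) is a BST \cite{Camerini}. A \emph{degree-$K$} tree is a tree of maximum degree at most $K$. Bounding the degree may force longer edges. The worst-case loss is measured by $\beta_K$, the supremum, over finite planar sets of bottleneck $1$, of the smallest possible length of the longest edge in a degree-$K$ spanning tree. Every planar set has a degree-$5$ MST \cite{MS}, so $\beta_K=1$ for $K\geqslant5$. This paper concerns $K=3$.

\subsection{Related work on MST ratios}

Let $\tau_K$ be the corresponding ratio for total length. Khuller, Raghavachari and Young \cite{KRY} proved $1.103<\tau_3\leqslant1.5$, and Chan \cite{Chan} reduced the upper bound to $1.402$. The lower bound is given by a square with its center, which Fekete et al.\ \cite{Fekete} conjectured to be extremal. For recent work in arbitrary dimension, see Han, Ismailescu and Kim \cite{HIK}.

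\subsection{Related work on BST ratios}

An algorithm of Ravi et al.\ \cite{Ravi} gives $\beta_3\leqslant2$ using only the triangle inequality. Andersen and Ras \cite{AR} showed that finding an optimal degree-$3$ tree is NP-hard, and that $\beta_4\leqslant\sqrt3$. The work closest to ours is that of Biniaz \cite{Biniaz}, who proved $\beta_2\geqslant\sqrt7$, $\beta_3\leqslant\sqrt3$ and $\beta_4\leqslant\sqrt2$. The lower bound recorded there for degree $3$ is $\sqrt2$, again from the square with its center. We know of no later improvement of either bound on $\beta_3$.

\subsection{Our contributions}

Our main result, proved in Section~\ref{sec:lower}, is a new lower bound.

\begin{theorem}\label{thm:lower}
There is a set of eleven points in the plane, of bottleneck $1$, on which every degree-$3$ spanning tree has an edge longer than $1.4832$. Hence $\beta_3>1.4832$.
\end{theorem}

In particular, a factor-$\sqrt2$ approximation cannot be obtained by comparing the output with the BST. The example has a single MST vertex of degree $4$, and two of the angles there are smaller than $90\dg$. These angles do not help, because the neighbors that form them have no degree to spare.

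In the other direction, we improve on $\sqrt3$ when the vertices of high degree are separated in the MST.

\begin{theorem}\label{thm:upper}
Let $P$ be a planar set of bottleneck $1$, and let $T$ be an MST of $P$ of maximum degree at most $4$. Suppose that every path of $T$ between two vertices of degree $4$ contains at least two vertices of degree $2$. Then $P$ has a degree-$3$ spanning tree with edges of length at most $1.68$, and such a tree can be computed from $T$ in polynomial time.
\end{theorem}

Thus the worst-case ratio for this class lies between $1.4832$ and $1.68$. We have not been able to remove the hypothesis of Theorem~\ref{thm:upper} or to determine $\beta_3$.

The algorithm is given in Section~\ref{sec:alg}. Its edge exchanges are similar to the adoptions of Fekete et al.\ \cite{Fekete}. The idea of growing a set of vertices, any one of which can be given spare degree, comes from Win \cite{Win} and F\"urer and Raghavachari \cite{FR}. The new ingredient is a geometric theorem which guarantees that another exchange is always available.

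\section{Preliminaries for the proofs: leaves and their neighbors}

We measure angles in degrees and write $|pq|$ for the distance between $p$ and $q$. A point of a set $P$ is \emph{$L$-pendant} if at most one other point of $P$ is at distance less than $L$ from it. Such a point is a leaf of every spanning tree whose edges are all shorter than $L$. The lower bound combines this observation with a standard count.

\begin{lemma}\label{lem:count}
A degree-$3$ tree on $n\geqslant2$ vertices has at most $n/2+1$ leaves.
\end{lemma}
\begin{proof}
If there are $k$ leaves, then summing the degrees gives $2n-2\leqslant k+3(n-k)$.
\end{proof}

The upper bound rests on the following theorem, whose proof is deferred to Section~\ref{sec:proof}. Euclidean MSTs have no crossings, so it can be applied to their subtrees.

\begin{theorem}\label{thm:geo}
Let $W$ be a non-crossing straight-line tree with edges of length at most $1$. Suppose that one vertex has degree $4$ and every other vertex has degree $1$ or $3$. Then some leaf is within distance $1.68$ of a vertex other than itself and its neighbor.
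\end{theorem}

\section{Degree-3 spanning tree algorithm}\label{sec:alg}

In this section we prove Theorem~\ref{thm:upper}. Consider the forest induced in $T$ by the vertices of degree at least $3$. For a vertex $v$ of degree $4$, let $S_v$ be the vertex set of its component, and let $T_v$ be the tree formed by all edges of $T$ incident to $S_v$. By hypothesis, $v$ is the only vertex of degree $4$ in $T_v$, and the trees $T_v$ are pairwise vertex-disjoint.

Give \emph{capacity} $3$ to the vertices of $S_v$ and capacity $2$ to the leaves of $T_v$. A leaf of $T_v$ has at most one further edge in $T$. It therefore suffices to replace each $T_v$ by a tree on the same vertices that respects the capacities and has edges of length at most $1.68$.

Fix $v$ and root $T_v$ at $v$. Parents, ancestors and descendants always refer to this rooted tree, and a vertex counts as its own descendant. We write $p(x)$ for the parent of $x$.

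The algorithm maintains a set $S\subseteq S_v$ that contains $v$ and induces a subtree. Let $N$ be the set of vertices outside $S$ whose parents are in $S$. For every $x\in N$ it also maintains a tree $F_x$ on the vertices of $T_v$, with edges of length at most $1.68$, such that the following hold.
\begin{enumerate}[(i)]
\item $F_x$ contains every edge of $T_v$ with both ends in $S$. Consequently each component of $F_x-S$ is joined to $S$ by exactly one edge.
\item In $F_x$ the root has degree $4$, no other vertex exceeds its capacity, and the degree of $x$ is below its capacity.
\item The component of $F_x-S$ containing $x$ is joined to $S$ by an edge between $p(x)$ and a descendant of $x$.
\item For distinct $x,y\in N$, the tree $F_x$ contains the edge $yp(y)$ or the tree $F_y$ contains the edge $xp(x)$.
\end{enumerate}
Initially $S=S_v$ and $F_x=T_v$ for all $x\in N$.

In each step, apply Theorem~\ref{thm:geo} to the subtree of $T_v$ induced by $S\cup N$. This gives $x\in N$ and $t\in(S\cup N)\setminus\{x,p(x)\}$ with $|xt|\leqslant1.68$. If $t\in N$, then by (iv) we may name the two vertices so that $F_x$ contains $tp(t)$. Let $z$ be the vertex just before $t$ on the path of $F_x$ from $x$ to $t$. There are three cases.
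\begin{itemize}
\item $t\in N$. Since $t$ is not a descendant of $x$, properties (i) and (iii) place $x$ and $t$ in different components of $F_x-S$. Hence $z=p(t)$.
\item $t\in S$ and $t$ is not an ancestor of $x$. The path enters $S$ at $p(x)$ and then follows $T_v$. Again $z=p(t)$.
\item $t\in S$ and $t$ is an ancestor of $x$. The path enters $S$ at $p(x)\neq t$ and climbs to $t$. Thus $z$ is the child of $t$ that is an ancestor of $x$.
\end{itemize}
In every case $z\in S$. Let $F$ be the tree obtained from $F_x$ by adding $xt$ and deleting $zt$. This raises the degree of $x$ by one, lowers that of $z$ by one, and changes no other degree. If $z=v$, then $F$ respects all capacities and we stop.

Otherwise, remove all descendants of $z$ from $S$ and set $F_z=F$. The new set $N$ consists of $z$ and those old members that are not descendants of $z$. The trees of these old members still satisfy (i)--(iii). They all contain $zp(z)$, so (iv) is preserved. The tree $F_z$ satisfies (i) and (ii). In the first two cases it contains $zp(z)$, which gives (iii). In the third case, the path of $F_z$ from $z$ to $x$ avoids the new set $S$. The component of $z$ is therefore attached by $xt$, where $t=p(z)$ and $x$ is a descendant of $z$. This again gives (iii).

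Each step either stops or shrinks $S$, and each takes polynomial time. Theorem~\ref{thm:upper} follows.

\section{Worst-case ratio for bottleneck degree-3 spanning trees}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Write $e(\theta)=(\cos\theta,\sin\theta)$. For an angle $h\in(45\dg,60\dg)$, put
\[
L=2\sin h,\qquad g=\arcsin\frac1{2L},
\]
and define
\begin{gather*}
v=(0,0),\qquad w=(1,0),\qquad b=(-1,0),\qquad u=e(180\dg-2h),\\
a=w+e(h),\qquad x=u+e(180\dg-3h+g),\qquad y=u+e(180\dg-h+g).
\end{gather*}
A prime denotes reflection in the horizontal axis. Let $P(h)$ consist of these seven points and $u',a',x',y'$. The ten edges
\[
vb,\ vw,\ vu,\ vu',\ wa,\ wa',\ ux,\ uy,\ u'x',\ u'y'
\]
have length $1$ and form a spanning tree with seven leaves; see Figure~\ref{fig}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.5]
\coordinate (v) at (0,0); \coordinate (w) at (1,0); \coordinate (b) at (-1,0);
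\coordinate (u) at (0.1,0.995); \coordinate (U) at (0.1,-0.995);
\coordinate (a) at (1.671,0.742); \coordinate (A) at (1.671,-0.742);
\coordinate (x) at (0.658,1.825); \coordinate (X) at (0.658,-1.825);
\coordinate (y) at (-0.782,1.467); \coordinate (Y) at (-0.782,-1.467);
\draw[dashed,gray] (b)--(y)--(x)--(a)--(A)--(X)--(Y)--(b) (u)--(b)--(U);
\draw[thick] (b)--(v)--(w) (u)--(v)--(U) (a)--(w)--(A) (x)--(u)--(y) (X)--(U)--(Y);
\foreach \p in {v,w,b,u,U,a,A,x,X,y,Y} \fill (\p) circle (1.2pt);
\node[above right] at (v) {$v$}; \node[right] at (w) {$w$}; \node[left] at (b) {$b$};
\node[right] at (u) {$u$}; \node[right] at (U) {$u'$};
\node[right] at (a) {$a$}; \node[right] at (A) {$a'$};
\node[above] at (x) {$x$}; \node[below] at (X) {$x'$};
\node[left] at (y) {$y$}; \node[left] at (Y) {$y'$};
\end{tikzpicture}
\caption{The set $P(h^*)$. Solid segments have length $1$ and dashed segments have length $L$.}
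\label{fig}
\end{figure}

We choose $h$ so that all seven leaves are $L$-pendant. Each of $ub$, $aa'$ and $xy$ is the base of an isosceles triangle with unit legs and apex angle $2h$, so
\[
|ub|=|aa'|=|xy|=L.
\]
Moreover $b-u=L\,e(270\dg-h)$, and this vector makes an angle of $90\dg-g$ with $y-u$. Hence
\[
|yb|^2=1+L^2-2L\sin g=L^2.
\]
These identities hold for every $h$. The distance $|xa|$ determines our choice. To six decimal places,
\[
\begin{array}{c|cc}
h&L&|xa|\\\hline
47.868\dg&1.483203&1.483266\\
47.869\dg&1.483226&1.483166
\end{array}
\]
By continuity, $|xa|=L$ for some $h^*$ between these two angles. Fix $h=h^*$. Then $1.4832<L<1.4833$ and, to three decimal places,
\[
u=(0.100,0.995),\quad a=(1.671,0.742),\quad x=(0.658,1.825),\quad y=(-0.782,1.467).
\]
The next table gives the distance for every pair in the closed upper half-plane that contains a leaf. Decimal entries are rounded down.
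\[
\begin{array}{c|cccccc}
 &v&w&u&b&a&x\\\hline
b&1&2&L\\
a&1.82&1&1.59&2.77\\
x&1.93&1.85&1&2.46&L\\
y&1.66&2.30&1&L&2.55&L
\end{array}
\]
The only entries below $L$ belong to tree edges.

For $p$ and $q$ in the closed upper half-plane we have $|pq'|\geqslant|pq|$. It thus remains to compare each leaf with its own reflection and with the reflection of its neighbor. The points $b,v,w$ are fixed by the reflection, and $|aa'|=L$. The vertical coordinates show that $|xx'|$, $|yy'|$, $|xu'|$ and $|yu'|$ all exceed $2$. So $b,a,x,y$ are $L$-pendant, and by symmetry so are $a',x',y'$.

A spanning tree of $P(h^*)$ with all edges shorter than $L$ therefore has at least seven leaves. By Lemma~\ref{lem:count}, a degree-$3$ tree on eleven vertices has at most six. Hence every degree-$3$ spanning tree has an edge of length at least $L>1.4832$. The bottleneck is exactly $1$, because there is a spanning tree with unit edges and no other point is closer than $1$ to $b$. This proves Theorem~\ref{thm:lower}.

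\paragraph{Remark:} The induction in \cite{Biniaz} roots the MST at a leaf, keeps the root at degree $1$, and keeps its child at degree at most $2$. As observed there, $\sqrt3$ is optimal under these requirements. Our construction shows that the requirement on the root alone forces a ratio above $1.596$.

Take $h=52.95\dg$, so that $1.596<L<1.597$, and delete $a$ and $a'$. Then $w$ is a leaf of the MST, and to three decimal places $u=(0.274,0.962)$, $x=(1.047,1.597)$ and $y=(-0.548,1.531)$. Here $|xw|>1.597$ and $|yv|>1.62$, while $|xv|$, $|xb|$ and $|yw|$ exceed $1.9$. As above, $b,x,x',y,y'$ are $L$-pendant. A degree-$3$ tree on nine vertices has at most five leaves. So if $w$ is a leaf too, some edge has length at least $L$.

\section{Proof of Theorem~\ref{thm:geo}}\label{sec:proof}

Assuming that the theorem fails, we share the angles at each vertex among the incident edges, so that every edge receives more than $90\dg$ at its end nearer the vertex of degree $4$. This is impossible at that vertex. The shares are real numbers and may be negative.

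We first describe how to share the angles along one path. Let $pt$ be a segment with a chosen side, and let $o$ be a point not on the segment. A pair of real numbers $(\theta,\gamma)$ is \emph{aimed at $o$} if
\begin{itemize}
\item turning the ray $pt$ about $p$ through $\theta$, towards the chosen side, makes it pass through $o$;
\item turning the ray $tp$ about $t$ through $\gamma$, towards the chosen side, makes it pass through $o$;
\item the \emph{defect} $\delta=180\dg-\theta-\gamma$ lies in $(-180\dg,180\dg)$.
\end{itemize}
If $o$ lies strictly on the chosen side of the line $pt$, then $\theta$ and $\gamma$ are congruent modulo $360\dg$ to the angles of the triangle $pto$ at $p$ and $t$, and $\delta$ is its angle at $o$. Otherwise $\delta\leqslant0$.

The proof of the next lemma uses the secant map from Hopf's proof of the theorem of turning tangents \cite{Hopf}.

\begin{lemma}\label{lem:path}
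Let $z_0z_1\cdots z_{m+1}$, with $m\geqslant1$, be a simple polygonal path such that none of $z_1,\dots,z_m$ lies on the line $z_0z_{m+1}$. Let $\alpha_i\in(0\dg,360\dg)$ be the angle on its left at $z_i$. There are real numbers $\lambda_i,\rho_i$, for $1\leqslant i\leqslant m$, with $\lambda_1=\rho_m=0$ and $\lambda_i+\rho_i\leqslant\alpha_i$, such that for $1\leqslant i<m$ the pair $(\rho_i,\lambda_{i+1})$, on the left side of $z_iz_{i+1}$, is aimed at $z_0$ or at $z_{m+1}$.
\end{lemma}

\begin{proof}
Parametrize the path as $z_s$ for $0\leqslant s\leqslant m+1$. The direction from $z_s$ to $z_{s'}$ is continuous on the convex set $\{(s,s'):s'<s\}$, so it has a continuous real-valued lift $\Theta(s,s')$. Secants of two consecutive edges stay in the cone spanned by the reversed directions of these edges. Therefore
\[
\Theta(i+1,i)-\Theta(i,i-1)=180\dg-\alpha_i.
\]
Define
\[
\lambda_i^*=\Theta(i,i-1)-\Theta(i,0),\qquad \rho_i^*=\Theta(m+1,i)-\Theta(i+1,i).
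\]
Seen from $z_i$, the number $\lambda_i^*$ is the clockwise angle swept by a point moving along the path from $z_{i-1}$ to $z_0$. Likewise $\rho_i^*$ is the counterclockwise angle swept from $z_{i+1}$ to $z_{m+1}$. In particular $\lambda_1^*=\rho_m^*=0$.

The pair $(\alpha_i-\lambda_i^*,\lambda_{i+1}^*)$ is aimed at $z_0$. Indeed, both turned rays pass through $z_0$, and the defect is $\Theta(i+1,0)-\Theta(i,0)$, the signed angle subtended at $z_0$ by the segment $z_iz_{i+1}$. Symmetrically, $(\rho_i^*,\alpha_{i+1}-\rho_{i+1}^*)$ is aimed at $z_{m+1}$.

It now suffices to find $j\in\{1,\dots,m\}$ with $\lambda_j^*+\rho_j^*\leqslant\alpha_j$, since we can then take
\[
(\lambda_i,\rho_i)=
\begin{cases}
(\lambda_i^*,\ \alpha_i-\lambda_i^*)&\text{if } i<j,\\
(\lambda_j^*,\ \rho_j^*)&\text{if } i=j,\\
(\alpha_i-\rho_i^*,\ \rho_i^*)&\text{if } i>j.
\end{cases}
\]
Rotate and translate the plane so that $z_0$ and $z_{m+1}$ lie on the horizontal axis, with $z_0$ on the left. We will take $z_j$ to be a lowest or a highest vertex. The directions from $z_j$ to the rest of the path then lie in an interval of length $180\dg$. In this interval let $d^-,d^+,f^-,f^+$ be the directions to $z_{j-1},z_{j+1},z_0,z_{m+1}$, respectively. Then
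\[
\lambda_j^*+\rho_j^*=(d^--d^+)+(f^+-f^-),\qquad \alpha_j\equiv d^--d^+\pmod{360\dg}.
\]
\begin{itemize}
\item Some vertex is below the axis. Let $z_j$ be a lowest one. Then $f^+<f^-$ and $\alpha_j\geqslant d^--d^+$, as required.
\item All of $z_1,\dots,z_m$ are above the axis. The path and the segment $z_{m+1}z_0$ form a simple polygon whose exterior is on the left of the path. Let $z_j$ be the leftmost of the highest vertices. Then $\alpha_j>180\dg$, so $\alpha_j=d^--d^++360\dg$. This is enough because $f^+-f^-\leqslant180\dg$.\qedhere
\end{itemize}
\end{proof}

We turn to Theorem~\ref{thm:geo}. Suppose that every leaf of $W$ is at distance more than $1.68$ from all vertices other than itself and its neighbor. Root $W$ at its vertex $v$ of degree $4$. By the triangle inequality, every leaf edge is longer than $0.68$. Since $2\sin57.1\dg<1.68$, every angle bounded by a leaf edge exceeds $114.2\dg$.

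We put a real \emph{label} on each side of each edge, at each of its non-leaf endpoints. The two labels that face the same angle will sum to at most that angle. The \emph{width} of an edge at an endpoint is the sum of its two labels there. Thus the widths at any vertex sum to at most $360\dg$.

\paragraph{Initial labels.}
The walk around $W$ splits at the leaves into simple paths $xp_1\cdots p_my$ between consecutive leaves. Orient the walk so that the angles it passes are on its left. Every angle at a non-leaf vertex, and every side of an edge, belongs to exactly one of these paths. If $m=1$, label each of the two leaf edges with half the angle at $p_1$, which is more than $57\dg$.

Let $m\geqslant2$. Choose $c_x,c_y\in[39.7\dg,39.75\dg]$. Turn the ray $p_1x$ through $c_x$ into the angle at $p_1$, and let $o_x$ be the point of the resulting ray at distance $1$ from $p_1$. Define $o_y$ in the same way at $p_m$. For fixed $c_x$, all but finitely many choices of $c_y$ leave $o_x,o_y,p_i$ non-collinear for every $i$. We make such a choice.

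Put $r=|p_1x|\in[0.68,1]$. Then $|xo_x|^2=r^2+1-2r\cos c_x$. This is convex in $r$, and it is less than $0.68^2$ at both $r=0.68$ and $r=1$ (note that $2\sin19.875\dg<0.68$). Hence $|xo_x|<0.68$, and likewise $|yo_y|<0.68$. It follows that
\begin{equation}\label{eq:far}
\text{$o_x$ and $o_y$ are at distance at least $1$ from each of $p_1,\dots,p_m$.}
\end{equation}

We claim that the path $o_xp_1\cdots p_mo_y$ is simple. The segment $o_xp_1$ meets $p_1p_2$ only in $p_1$. It lies within distance $1$ of $x$, whereas every point of an edge $p_ip_{i+1}$ with $i\geqslant2$ is at distance more than $1.68-0.5$ from $x$. The same holds for $p_mo_y$ by symmetry. Finally, suppose that the two end segments share a point $q$. By symmetry we may assume that $\sigma=|p_1q|\geqslant|p_mq|$. Then
\[
|xp_m|\leqslant|xq|+|qp_m|\leqslant\bigl((1-\sigma)+0.68\sigma\bigr)+\sigma\leqslant1.68,
\]
a contradiction.

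Apply Lemma~\ref{lem:path} to this path. On the left side, label the edge $p_ip_{i+1}$ with $\rho_i$ at $p_i$ and with $\lambda_{i+1}$ at $p_{i+1}$. Label the two leaf edges with $c_x$ and $c_y$. The labels facing each angle sum to at most that angle.

\paragraph{Adjusted labels.}
Consider each angle $\omega$, at a vertex $p$, between a leaf edge and an edge $pt$ to a non-leaf child $t$. The label $\theta$ of $pt$ in this angle is at most $\omega-39.7\dg$. Raise the label of the leaf edge to $50.5\dg$ and replace $\theta$ by $\min\{\theta,\omega-50.5\dg\}$. The two labels still sum to at most $\omega$, and $\theta$ drops by less than $11\dg$.

Now fix one side of an edge from a parent $p$ to a non-leaf child $t$. Let $\theta$ and $\gamma$ be its final labels at $p$ and $t$. Put $\xi=180\dg-\gamma$ and $\delta=\xi-\theta$, and let $\bar\xi\in[0\dg,360\dg)$ be the residue of $\xi$ modulo $360\dg$. We claim that
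\begin{equation}\label{eq:defect}
\delta\leqslant71\dg,\qquad\text{and if }\delta>11\dg\text{ then }2\delta\leqslant\bar\xi<180\dg.
\end{equation}

Let $\theta_0$ and $\delta_0$ be the values before the adjustment. The pair $(\theta_0,\gamma)$ is aimed at a point $o$ satisfying \eqref{eq:far}, and $\delta<\delta_0+11\dg$. If $\delta_0\leqslant0$, the claim is immediate. Otherwise $\delta_0$ is the angle at $o$ of the triangle $pto$, and $\bar\xi<180\dg$ is its exterior angle at $t$. By \eqref{eq:far}, the side $pt$ is a shortest side, so $\delta_0$ is a smallest angle. In particular $\delta_0\leqslant60\dg$, which gives $\delta\leqslant71\dg$. It remains to show $2\delta\leqslant\bar\xi$.
\begin{itemize}
\item $\theta=\theta_0$. The exterior angle $\bar\xi$ is the sum of the angles at $p$ and $o$, so it is at least $2\delta_0=2\delta$.
\item $\theta=\omega-50.5\dg<\theta_0\leqslant\omega-39.7\dg$. Then $\theta_0\in(0\dg,360\dg)$, so $\theta_0$ is the angle of the triangle at $p$, and $\xi=\bar\xi=\theta_0+\delta_0$. Since $\delta_0\leqslant(180\dg-\theta_0)/2$,
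\[
\xi\leqslant90\dg+\frac{\theta_0}2\leqslant70.15\dg+\frac\omega2\leqslant2\omega-101\dg=2\theta,
\]
where the last inequality holds because $\omega>114.2\dg$. Hence $2\delta=2\xi-2\theta\leqslant\bar\xi$.
\end{itemize}
This proves \eqref{eq:defect}.

\paragraph{Widths.}
We show, by induction from the leaves, that the edge from a parent $p$ to a child $t$ has width more than $90\dg$ at $p$.

Suppose that $t$ is a leaf. At least one of the two angles next to $pt$ is shared with the edge to another child of $p$, and the label of $pt$ in that angle is at least $50.5\dg$. Its other label is at least $39.7\dg$. So its width is at least $90.2\dg$.

Suppose that $t$ is not a leaf. Use the subscripts $1$ and $2$ for the two sides of $pt$. The edges to the two children of $t$ each have width more than $90\dg$ at $t$, so $\gamma_1+\gamma_2<180\dg$. Thus $X=\xi_1+\xi_2>180\dg$, and the width of $pt$ at $p$ is $X-\delta_1-\delta_2$. If one of $\delta_1,\delta_2$ is at most $11\dg$, then by \eqref{eq:defect} this width is at least $X-82\dg>90\dg$. Otherwise \eqref{eq:defect} gives
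\[
2(\delta_1+\delta_2)\leqslant\bar\xi_1+\bar\xi_2<360\dg.
\]
As $X$ is positive and congruent to $\bar\xi_1+\bar\xi_2$ modulo $360\dg$, we have $X\geqslant\bar\xi_1+\bar\xi_2$. The width is then at least $X/2>90\dg$.

Consequently the four edges at $v$ have total width more than $360\dg$. This contradiction proves Theorem~\ref{thm:geo}.\qed

\section{Conclusions}

The bounds on the degree-$3$ ratio are now $1.4832<\beta_3\leqslant\sqrt3$, and the main open question is whether the set $P(h^*)$ is extremal. A first step would be to extend Theorem~\ref{thm:upper} to all point sets. The difficulty is that repairing one vertex of high degree introduces edges longer than $1$, so Theorem~\ref{thm:geo} may no longer apply at a second such vertex nearby. Theorem~\ref{thm:upper} also restricts the search for worse examples. In a set with ratio above $1.68$, every MST has a vertex of degree at least $5$, or two vertices of degree $4$ with at most one vertex of degree $2$ between them.

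\end{document}
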